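\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace,tcolorbox,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\tm}{tm}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\projcl}{\textsc{Projective Clustering}\xspace}
\newcommand{\linecl}{\textsc{Line Clustering}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\declaretheorem[name=Theorem]{thm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Projective Clustering: Tight Exponents and an Approximation Scheme}
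\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \projcl, one fits $k$ affine subspaces of dimension $r$ to $n$ points in $\bbR^d$ so as to minimize the sum of squared distances. Bentert et al.\ solve this problem in $n^{\Oh(k(r+1)(d-r))}$ time, and they give a matching lower bound for lines in the plane.

We prove a matching lower bound for all $k\ge 2$ and all $0\le r<d$, apart from $k$-means on the line and in the plane, where faster algorithms exist. The bound comes from a polynomial-time reduction from \clique with clique size exactly $k(r+1)(d-r)$. The same method shows that $k$-means in the plane is W[1]-hard parameterized by $k$.

In contrast, a $(1+\eps)$-approximation can be computed deterministically in $f(k,r,\eps)\,n^{1+o(1)}+\Oh(nd\min\{n,d\})$ time, for arbitrary real coordinates. This answers a question of Bentert et al., who asked whether any ratio depending only on $k$ and $d$ is achievable in fixed-parameter time.
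\end{abstract}

\section{Introduction}

Many methods of data analysis describe a point set by a few affine subspaces, or \emph{flats}. With least squares as the measure of error, they are instances of the following problem.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\projcl\\
\textbf{Input:} A multiset $S$ of $n$ points in $\bbR^d$ and integers $r$, $k$, and $B$.\\
\textbf{Question:} Do some $r$-flats $A_1,\dots,A_k$ satisfy $\sum_{p\in S}\min_{j}\dist(p,A_j)^2\le B$?
\end{tcolorbox}

The case $k=1$ is principal component analysis (PCA), the case $r=0$ is $k$-means, and the case $(d,r)=(2,1)$ is \linecl. A solution has
\[
D=k(r+1)(d-r)
\]
degrees of freedom. Bentert, Fomin, Golovach, Saha, Seetharaman, Simonov, and Upasana~\cite{BFG} gave an algorithm with running time $n^{\Oh(\min\{dk(r+1),\,dk(d-r+1)\})}$, which is the same as $n^{\Oh(D)}$. Their main hardness result says that \linecl is W[1]-hard parameterized by $k$ and has no $n^{o(k)}$-time algorithm under the Exponential Time Hypothesis (ETH). This accounts for the factor $k$ in the exponent. It leaves open whether the factors $r+1$ and $d-r$ are needed, and whether the three factors have to multiply.

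\subparagraph{Our contribution.}
Our main result is that the whole product is needed.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $k\ge2$ and $0\le r<d$ with $(d,r)\notin\{(1,0),(2,0)\}$. Given these integers and a graph $G$ on $N$ vertices, one can compute in time polynomial in $N+k+d$ a set $S\subseteq\bbZ^d$ and an integer $B$ such that $(S,r,k,B)$ is a yes-instance of \projcl if and only if $G$ has a clique of size $k(r+1)(d-r)$.
\end{restatable}

We state the theorem as a reduction because subexponential algorithms for 3-SAT, which would refute ETH, were announced in October 2026; see~\cite{Molter} for an account. The following consequence needs only an assumption on \clique. This assumption follows, for instance, from Szeider's $k\times k$ Clique Hypothesis~\cite{Szeider,Molter}.

\begin{corollary}\label{cor:tight}
Assume that cliques of size $\ell$ cannot be detected in $g(\ell)N^{o(\ell)}$ time for any computable $g$. Take any computable sequence of triples $(k,d,r)$ as in Theorem~\ref{thm:main} along which $D\to\infty$. Then \projcl, restricted to these triples, cannot be solved in $f(k,d)\,n^{o(k(r+1)(d-r))}$ time for any computable $f$.
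\end{corollary}

Thus the algorithm of~\cite{BFG} has the optimal exponent up to a constant factor, however $k$, $d$, and $r$ grow. For example, the exponent is $\Theta(kd)$ for $k$ hyperplanes and $\Theta(d^2)$ for two flats of dimension $\lfloor d/2\rfloor$. The choice $(d,r)=(2,1)$ gives back the hardness of \linecl.

None of the excluded cases can be added. The cases $k=1$ and $d=1$ are solvable in polynomial time. For $(d,r)=(2,0)$, Bai, Fomin, and Xu~\cite{BFX} recently achieved the exponent $\Oh(k/(\log k)^{2/3})$. Whether this last case is fixed-parameter tractable is described in~\cite{BFG} as a longstanding open question. Our method answers it.

\begin{restatable}{thm}{planarthm}\label{thm:planar}
The $k$-means problem in $\bbR^2$ is \textup{W[1]}-hard parameterized by $k$. Under the assumption of Corollary~\ref{cor:tight}, it has no $f(k)\,n^{o(\sqrt k)}$-time algorithm. Both statements hold for integer coordinates bounded by a polynomial in $n$.
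\end{restatable}

For such coordinates the exponent $\sqrt k$ is optimal. There are only $n^{\Oh(1)}$ possible centroids, so the algorithm of Cohen-Addad et al.~\cite{Bane} for a given set of candidate centers runs in $n^{\Oh(\sqrt k)}$ time.

Finally, we show that the hardness disappears once a small error is allowed.\footnote{As in~\cite{BFG}, the algorithm works in the real RAM model with exact singular value decomposition. The reductions work in the ordinary bit model.}

\begin{restatable}{thm}{epasthm}\label{thm:epas}
There are a computable function $f$ and a deterministic algorithm that, for every $\eps>0$, finds a $(1+\eps)$-approximate solution to \projcl in $f(k,r,\eps)\,n^{1+o(1)}+\Oh(nd\min\{n,d\})$ time.
\end{restatable}

Bentert et al.\ asked for any ratio $f(d,k)$ in $g(d,k)\,n^{\Oh(1)}$ time. Theorem~\ref{thm:epas} gives the ratio $1+\eps$, with $r$ in place of $d$ in the parameter. Neither $k$ nor $r$ can be dropped from the parameter, since deciding whether the optimum is zero is NP-hard for $d=2$~\cite{MT} and for $k=2$~\cite{BFG}. Our hard instances have an inverse polynomial gap, so $f$ cannot be polynomial in $1/\eps$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

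\subparagraph{Related Work.}
Inaba, Katoh, and Imai~\cite{IKI} solved $k$-means in $n^{\Oh(kd)}$ time. When the centers must come from a given candidate set, Cohen-Addad et al.~\cite{Bane} proved an $n^{\Omega(k)}$ lower bound in $\bbR^4$, and an $n^{\Omega(\sqrt k)}$ bound in the plane for a variant with penalties. Lower bounds with unrestricted centers are known for $k$-center~\cite{Cabello,Blank}. We know the manuscript~\cite{BFX} only through its description by Tan~\cite{Tan}. Its title announces hardness of $k$-means beyond the plane, so the case $r=0$ of Theorem~\ref{thm:main} may overlap with it, and we claim no priority for that case.

Deshpande et al.~\cite{DRVW} gave an approximation scheme for \projcl in which the exponent of $n$ depends on $k$, $r$, and $\eps$. Near-linear schemes were known for points~\cite{KSS}, for lines~\cite{FFS}, for polynomially bounded integer coordinates~\cite{VX,FSS}, and when outliers may be discarded or the clusters satisfy a regularity condition~\cite{DX}. The obstacle in the general case has been that no small coresets exist, already for two planes in $\bbR^3$~\cite{HP}. Our algorithm does not construct a coreset.

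\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector and for the Frobenius norm of a matrix or of a tuple of matrices. Entries are indexed from $0$, and $e_0,e_1,\dots$ are the unit vectors. A \emph{solution} $\sigma$ is a $k$-tuple of $r$-flats, and $\dist(p,\sigma)$ is the distance from $p$ to their union. We put $\cost(S,\sigma)=\sum_{p\in S}\dist(p,\sigma)^2$ and denote its minimum by $\opt$. The best flat for one cluster, with or without weights, is found by PCA. In particular, the minimum is attained.

\medskip\noindent\textbf{Complexity.}
We use the terminology of~\cite{book}. \clique is W[1]-hard parameterized by the clique size. We need the standard \emph{grouping} step, which changes the clique size from $\ell$ to any $\ell'$ with $\ell\le t\ell'$. Add $t\ell'-\ell$ universal vertices to $G$. Then form the graph whose vertices are the $t$-cliques, two being adjacent if their union is a $2t$-clique. This graph has an $\ell'$-clique if and only if $G$ has an $\ell$-clique.

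\section{Tight hardness of projective clustering}\label{sec:hard}

This section contains the proofs of the main theorem and of Corollary~\ref{cor:tight}.

\mainthm*

We begin with an overview. We fix $k$ flats, called the frame, and put heavy points on them. Every good solution is then a tiny perturbation of the frame, and the clique is encoded in this perturbation. The heavy points contribute a convex quadratic function of the perturbation. Light points near the bisector of two flats contribute a concave piecewise linear function, because they switch from one flat to the other. We arrange them so that this function is $\dist(L,Z)^2-L^2$, where $L$ is a linear form in the perturbation and $Z$ is any finite set. The heavy points cancel the term $-L^2$. What remains is a penalty for violating the constraint $L\in Z$, and such constraints can express \clique.

Let $m=d-r$ and $V(G)=\{0,\dots,N-1\}$. We may assume that $G$ has an edge. We write $\Os(t)$ for a quantity of absolute value at most $t\cdot(N+k+d)^{\Oh(1)}$. If $r\ge1$, fix a prime $q$ with $2kr<q\le4kr$ and let $\Gamma=(r+2)!\,q^{r+1}$. If $r=0$, let $\Gamma=1$. Set
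\[
P=10N^2,\qquad R=4kdP^6,\qquad H=100d^2R\,\Gamma .
\]
The number $H$ has polynomially many bits, and $H=\Os(1)$ if $r=0$.

\subsection{Frames}

Let $A_i$ be an axis-parallel $r$-flat, with fixed orders of its $m$ normal axes and its $r$ tangential axes. For a point $p$, let $u_i(p)\in\bbR^m$ be its offset from $A_i$ along the normal axes. Let $x_i(p)\in\bbR^{r+1}$ consist of a $1$ followed by the tangential coordinates of $p$ divided by $H$. A matrix $\Theta_i\in\bbR^{m\times(r+1)}$ defines the flat
\[
A_i(\Theta_i)=\{p: u_i(p)=\Theta_i x_i(p)\}.
\]
This is the graph of an affine map of slope at most $|\Theta_i|/H$, so
\begin{equation}\label{eq:dist}
\frac{|u_i(p)-\Theta_ix_i(p)|^2}{1+|\Theta_i|^2/H^2}\le\dist(p,A_i(\Theta_i))^2\le|u_i(p)-\Theta_ix_i(p)|^2 .
\end{equation}
For $x\in\{1\}\times\{-R,\dots,R\}^r$, the \emph{anchor} $(i,x)$ is the point $p\in A_i$ with $x_i(p)=x$.

A \emph{frame} consists of such flats $A_1,\dots,A_k$, partitioned into \emph{blocks}. A block is a single flat or a \emph{pair} $\{A_b,A_{\bar b}\}$. In a pair, $A_{\bar b}$ is the translate of $A_b$ by $2$ along the first normal axis, with the same orders of axes. We require that all anchors have integer coordinates of absolute value at most $3RH$, and that every anchor has distance at least $H-2$ from all flats of the other blocks. For $\Theta=(\Theta_1,\dots,\Theta_k)$, let $A(\Theta)$ be the solution formed by the flats $A_i(\Theta_i)$.

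Let $\Xi$ consist of $e_0$, the vectors $e_0\pm e_a$ for $1\le a\le r$, and, if $r\ge1$, the $q$ \emph{moment vectors} $(1,t\bmod q,\dots,t^r\bmod q)$ for $0\le t<q$.

\begin{lemma}\label{lem:rigid}
Let $\delta\le1/5$. If a solution passes within distance $\delta$ of all anchors $(i,x)$ with $x\in\Xi$, then up to order it equals $A(\Phi)$ with $|\Phi_i|\le6d\delta$ for all $i$.
\end{lemma}

\begin{proof}
Say that a flat \emph{serves} the anchors within distance $\delta$ of it. For $r=0$ there are $k$ anchors at mutual distance at least $2$, and the statement is immediate. Let $r\ge1$, and call $(i,e_0)$ and the $r$ anchors $(i,e_0+e_a)$ the \emph{corners} of $A_i$. We use the following fact.

\begin{quote}
$(*)$ If an $r$-flat $A'$ is within distance $\gamma\le H/(4d)$ of all corners of $A_i$, then $A'=A_i(\Psi)$ with $|\Psi|\le6d\gamma$.
\end{quote}

To see this, pick points $p_0,\dots,p_r\in A'$ within distance $\gamma$ of the corners. The matrix with columns $p_a-p_0$ has tangential part $HI+E$ and normal part $E'$, where $|E|,|E'|\le2\gamma\sqrt r\le H/2$. So $A'$ is the graph of an affine map whose linear part $E'(HI+E)^{-1}$ has norm at most $4\gamma\sqrt r/H\le1$. The last $r$ columns of $\Psi$ therefore have total norm at most $4\gamma\sqrt r$. Evaluating at $p_0$ bounds the first column by $2\gamma$. This proves $(*)$.

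A solution flat \emph{follows} a block if it serves $r+1$ moment anchors of one flat $A_i$ of the block. Any $r+1$ moment vectors have an integer determinant that is nonzero modulo $q$. By Cramer's rule, each corner of $A_i$ is an affine combination of the $r+1$ served anchors, with coefficients of total absolute value at most $\Gamma$. The offset from a flat is an affine function of the point, so a follower is within distance $\Gamma$ of all corners. By $(*)$, it equals $A_i(\Psi)$ with $|\Psi|\le6d\Gamma$. An anchor $p$ of another block has $|u_i(p)|\ge H-2$ and $|\Psi x_i(p)|\le6d\Gamma\cdot4dR\le H/4$. By~\eqref{eq:dist}, the follower serves no such anchor. Hence no flat follows two blocks.

A single flat of the frame has a follower, since $q>kr$. Now consider a pair $\{A_b,A_{\bar b}\}$. The flats that do not follow it serve at most $2kr<q$ of its moment anchors in total. So for some $x$, both $(b,x)$ and $(\bar b,x)$ are served by followers. Each follower has the form $A_b(\Psi)$ with $|\Psi|\le6d\Gamma+2\le H$. By~\eqref{eq:dist}, serving $(b,x)$ implies $|\Psi x|\le2\delta$, and serving $(\bar b,x)$ implies $|\Psi x-2e_0|\le2\delta$. These conditions exclude each other, so the pair has at least two followers. As there are only $k$ solution flats, every block has exactly as many followers as flats, and they serve all its anchors with $x\in\Xi$.

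For a single flat, $(*)$ with $\gamma=\delta$ finishes the proof. For a pair and $x\in\Xi$, each of the two followers serves exactly one of $(b,x)$ and $(\bar b,x)$. Let $A_b(\Psi)$ be the follower that serves $(b,e_0)$. Then $\Psi(e_0+e_a)+\Psi(e_0-e_a)=2\Psi e_0$ has norm at most $4\delta$. If one of the two summands were within $2\delta$ of $2e_0$, this norm would be at least $2-4\delta>4\delta$. So this follower serves all corners of $A_b$, the other one serves all corners of $A_{\bar b}$, and $(*)$ applies to both.
\end{proof}

\subsection{From programs to point sets}

A \emph{site} between $A_i$ and $A_j$ is a rational point $p$ with coordinates $\Os(H)$ such that
\begin{itemize}
\item $p$ has the same distance $\rho=\Os(1)$ from $A_i$ and from $A_j$,
\item its squared distance from every other flat of the frame is at least $\rho^2+1$, and
\item its projections onto $A_i$ and $A_j$ are at least $1/2$ apart.
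\end{itemize}
The \emph{form} of the site is $L=L_i-L_j$, where $L_i(\Theta)=u_i(p)^T\Theta_ix_i(p)$. We build functions of $\Theta$ from two kinds of \emph{terms}.
\begin{itemize}
\item The \emph{anchor term} of $(i,x)$ is $|\Theta_ix|^2$.
\item A \emph{site term} is $\dist(L,Z)^2-L^2=\min_{\alpha\in Z}(\alpha^2-2\alpha L)$. Here $L$ is the form of a site, and $Z$ is a nonempty set of multiples of $1/4$ of absolute value $\Os(1)$.
\end{itemize}
A \emph{program} is a sum of $\Os(1)$ terms, with repetitions allowed, that includes the anchor term of $(i,x)$ for all $i$ and all $x\in\Xi$.

\begin{lemma}\label{lem:real}
Given a frame and a program $F$, one can compute in polynomial time a set $S\subseteq\bbZ^d$ with coordinates $\Os(H)$ and an integer $B=\Os(1)$ such that $\opt\le B$ if $\min F\le0$, and $\opt\ge B+1$ if $\min F\ge3/4$.
\end{lemma}

\begin{proof}
We first construct weighted rational points. Let $1/\eps$ be an integer given by a sufficiently large polynomial in $N+k+d$. Until the last paragraph, the polynomials hidden in $\Os$ do not depend on $\eps$.

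\emph{Construction.} Consider a site term with site $p$ and $Z=\{\alpha_0<\dots<\alpha_h\}$. Let $g_i,g_j\in\bbR^d$ be the vectors to $p$ from its projections onto $A_i,A_j$, and let $w=(g_i-g_j)/|g_i-g_j|^2$. Then $|w|\le2$. Since $|g_i|=|g_j|$, we have $\langle g_i,w\rangle=\frac12$ and $\langle g_j,w\rangle=-\frac12$. For $1\le s\le h$, let $t_s=(\alpha_{s-1}+\alpha_s)/2$ and place a \emph{light} point of weight $\eps(\alpha_s-\alpha_{s-1})$ at $p+\eps t_sw$.

Sum the linear functions $2\alpha_0L_i-2\alpha_hL_j$ over all site terms, and write the result as $\sum_i\langle\Lambda_i,\Theta_i\rangle$. Let $M_i$ be the sum of $xx^T$ over all anchor terms $(i,x)$. The vectors $e_0$ and $e_0\pm e_a$ ensure $M_i\succeq I$, so $\Delta_i=\frac12\Lambda_iM_i^{-1}$ has norm $\Os(1)$. For each anchor term $(i,x)$, place a \emph{heavy} point $p$ of weight $1$ with $x_i(p)=x$ and $u_i(p)=\eps\Delta_ix$.

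\emph{Cost near the frame.} Suppose that $|\Phi|=\Os(\sqrt\eps)$. Every constructed point $p$ satisfies $|x_l(p)|=\Os(1)$ for all $l$. By~\eqref{eq:dist}, the flat of $A(\Phi)$ nearest to a heavy point is therefore its own flat, and the one nearest to a light point is one of the two flats of its site.

Now let $\Phi=\eps\Theta$ with $|\Theta|=\Os(1)$. Up to $\Os(\eps^2)$, the squared distances from $p+\eps tw$ to the two flats are $\rho^2+\eps t-2\eps L_i$ and $\rho^2-\eps t-2\eps L_j$. The smaller of these is $\rho^2-\eps(L_i+L_j)-\eps|L-t|$. Telescoping on both sides of the element of $Z$ nearest to $L$ gives
\[
\sum_{s=1}^h(\alpha_s-\alpha_{s-1})|L-t_s|=L^2-\dist(L,Z)^2-(\alpha_0+\alpha_h)L+\tfrac12(\alpha_0^2+\alpha_h^2).
\]
Thus the light points of one term cost a constant plus
\[
\eps^2\bigl(\dist(L,Z)^2-L^2+2\alpha_0L_i-2\alpha_hL_j\bigr)+\Os(\eps^3).
\]
The heavy points of $A_i$ cost $\eps^2\sum_x|(\Theta_i-\Delta_i)x|^2+\Os(\eps^4)$. This is a constant plus
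\[
\eps^2\Bigl(\sum_x|\Theta_ix|^2-\langle\Lambda_i,\Theta_i\rangle\Bigr)+\Os(\eps^4).
\]
The linear functions cancel. For a rational number $C$ computable in polynomial time, we obtain
\begin{equation}\label{eq:expand}
\cost(A(\eps\Theta))=C+\eps^2F(\Theta)+\Os(\eps^3).
\end{equation}

\emph{Optimal solutions are near the frame.} The frame itself costs $\Os(\eps)$. So an optimal solution passes within $\Os(\sqrt\eps)$ of all heavy points. By Lemma~\ref{lem:rigid}, it equals $A(\Phi)$ with $|\Phi|=\Os(\sqrt\eps)$. We compare it with the frame. The cost of the light points changes by $\Os(\eps|\Phi|)$. The heavy points cost $\Os(\eps^2)$ in the frame, and at least $\frac12|\Phi-\eps\Delta|^2\ge\frac14|\Phi|^2-\Os(\eps^2)$ in $A(\Phi)$. Optimality gives $|\Phi|^2\le\Os(\eps|\Phi|+\eps^2)$, that is, $|\Phi|=\Os(\eps)$. So \eqref{eq:expand} applies to the optimal solution. It also applies to a minimizer of $F$, because $F(\Theta)\ge|\Theta|^2-\Os(|\Theta|)$ and $F(0)=\Os(1)$. For small enough $\eps$, the optimum is therefore within $\eps^2/8$ of $C+\eps^2\min F$.

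\emph{Removing the weights.} Multiply all weights by $4/\eps$ and read them as multiplicities. We get $n=\Os(1)$ points with optimum $\Os(1)$, and the two cases are separated by a known interval of length $2\eps$. Move the points to distinct points of $\frac1Q\bbZ^d$, each by at most $(n+d)/Q$. This changes $\sqrt{\opt}$ by at most $\sqrt n(n+d)/Q$. For a sufficiently large integer $Q=\Os(1)$, a separating interval of length $\eps$ remains. After scaling by $Q$, it contains two consecutive integers $B$ and $B+1$.
\end{proof}

\subsection{Integer variables}

Let $J=\diag(1,-1,\dots,-1)\in\bbR^{m\times m}$. For a pair $\{A_b,A_{\bar b}\}$, put
\[
X_b=\Theta_b+J\Theta_{\bar b},\qquad Y_b=\Theta_b-J\Theta_{\bar b}.
\]
The entries of $X_b$ will be our variables. Suppose that each of them is given a nonempty \emph{domain} contained in $\{0,\dots,N^2-1\}$. We call $\Theta$ an \emph{assignment} if $\Theta_i=0$ for all single flats and, for all pairs, $Y_b=0$ and the entries of $X_b$ lie in their domains. In an assignment, $\Theta_b=X_b/2$ and $\Theta_{\bar b}=JX_b/2$.

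We need a multiset $U$ of vectors with first entry $1$ such that $\sum_{u\in U}uu^T=cI$ for a positive integer $c$. For $m=1$, take $U=\{1\}$. For $m\ge2$, start with all vectors $(1,y)$ where $y\in\{-R,\dots,R\}^{m-1}$ has at most two nonzero entries. Let $c_0$ be their number. By symmetry, their sum of $uu^T$ has the form $\diag(c_0,c,\dots,c)$. The average of $|y|^2$ is at least $R^2/6\ge m$, so $c\ge c_0$. Add $c-c_0$ further copies of $e_0$. Note that $|U|=\Os(1)$.

Let $u\in U$ and let $(b,x)$ be an anchor. The point $p$ with $u_b(p)=u$ and $x_b(p)=x$ has $u_{\bar b}(p)=-Ju$. Its distance from both flats of the pair is $|u|\le2R$, and its distance from all other flats is at least $H-2-2R$. So it is a site, with form $u^TX_bx$. We call it an \emph{inner site}.

Let $Z_*$ be the set of integers of absolute value at most $2d^2R^2N^2$. The \emph{test} $T_b(u,x,Z)$ is the sum of the following terms: $2c$ copies of each of the anchor terms of $(b,x)$ and $(\bar b,x)$, and one site term for the inner site of each member of $U$. One copy of $u$ uses the set $Z$, and all other members $u'$ use $Z_*$. We have $2|\Theta_bx|^2+2|\Theta_{\bar b}x|^2=|X_bx|^2+|Y_bx|^2$, and the squares of the forms add up to $c|X_bx|^2$. Hence
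\begin{equation}\label{eq:test}
T_b(u,x,Z)=c|Y_bx|^2+\dist(u^TX_bx,Z)^2+\sum_{u'}\dist(u'^TX_bx,Z_*)^2 .
\end{equation}
On assignments, the test equals $\dist(u^TX_bx,Z)^2$.

One test can inspect several entries. A \emph{window} is a set of positions $\omega=I\times I'$, where $I\subseteq\{0,\dots,m-1\}$ and $I'\subseteq\{0,\dots,r\}$ both contain $0$ and have at most three elements. Let $u_\omega$ have the entries $1,P,P^2$ on $I$, and let $x_\omega$ have the entries $1,P^3,P^6$ on $I'$. In both cases we take as many of these entries as needed, in this order, and put zeros elsewhere. The number $\langle X\rangle_\omega=u_\omega^TXx_\omega$ weights the entries of $X$ in $\omega$ by distinct powers of $P$. Consequently:
\begin{quote}
$(**)$ If $X$ and $X'$ are integer matrices whose entries differ by less than $P$, and $\langle X\rangle_\omega=\langle X'\rangle_\omega$, then $X$ and $X'$ agree on $\omega$.
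\end{quote}

\begin{lemma}\label{lem:discrete}
Let $F_1$ be a sum of $\Os(1)$ terms, and let $F^*$ be its minimum over all assignments. One can compute in polynomial time a program $F$ with $F^*-\frac14\le\min F\le F^*$.
\end{lemma}

\begin{proof}
Let $F_0$ be the sum of the anchor terms $(i,x)$ with $x\in\Xi$ for all single flats, and of the following tests for all pairs:
\begin{enumerate}
\item[(a)] $T_b(e_0,x,Z_*)$ for all $x\in\Xi$;
\item[(b)] $T_b(u,x,\{0,\dots,4N^2\})$ for all $u$ and $x$ of the form $e_0$ or $e_0+e_a$ with $a\ge1$;
\item[(c)] $T_b(u_\omega,x_\omega,Z_{b,\omega})$ for all windows $\omega$, where $Z_{b,\omega}$ is the set of values of $\langle X_b\rangle_\omega$ on assignments.
\end{enumerate}
Then $F_0$ is a nonnegative program that vanishes on assignments.

We claim that every $\Theta$ is within distance $\Os(\delta)$ of an assignment, where $\delta=\sqrt{F_0(\Theta)}$. The choices $x=e_0$ and $x=e_0+e_a$, together with~\eqref{eq:test}, show that all $Y_b$ and the matrices of all single flats have norm $\Os(\delta)$. Each entry of $X_b$ is a signed sum of at most four forms from (b), with at most two of each sign. So $X_b$ is entrywise within $4\delta$ of an integer matrix $X'_b$ with entries in $[-8N^2,8N^2]$. By (c), the integer $\langle X'_b\rangle_\omega$ is within $\kappa\delta$ of $Z_{b,\omega}$ for some $\kappa=\Os(1)$. If $\delta<1/\kappa$, then it belongs to $Z_{b,\omega}$. Every position lies in a window, so $(**)$ shows that all entries of $X'_b$ lie in their domains, and the claim follows. If $\delta\ge1/\kappa$, then $|\Theta|=\Os(1+\delta)=\Os(\delta)$, and any assignment will do.

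Let $\Theta'$ be an assignment nearest to $\Theta$, and let $t=|\Theta-\Theta'|$. Anchor terms are convex and have gradient $\Os(1)$ at $\Theta'$. Site terms are $\Os(1)$-Lipschitz. So there is an integer $K=\Os(1)$, independent of $\Theta$, with $F_0(\Theta)\ge t^2/K^2$ and $F_1(\Theta)\ge F^*-Kt$. The program $F=K^4F_0+F_1$ agrees with $F_1$ on assignments, and $F(\Theta)\ge F^*+K^2t^2-Kt\ge F^*-\frac14$.
\end{proof}

By Lemmas~\ref{lem:real} and~\ref{lem:discrete}, a reduction only has to supply a frame, domains, and a sum of terms $F_1$ with the following property: on assignments, $F_1$ is a nonnegative integer, and it can be zero if and only if $G$ has the required clique.

\subsection{Encoding a clique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\max\{1,\lfloor k/4\rfloor\}$. Let $(\mu,\nu)=(\lceil m/2\rceil,r)$ if $r\ge1$, and $(\mu,\nu)=(\lfloor(d-1)/2\rfloor,1)$ if $r=0$. Then $h\ge k/7$ and $\mu\nu\ge(r+1)m/4$, so $\ell=h\mu\nu\ge D/28$. After grouping with $t=28$, it suffices to encode cliques of size $\ell$.

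\emph{The frame.} The blocks are \emph{rows} and \emph{columns}, each numbered from $1$. For $k\ge4$, we take $h$ row pairs, $h$ column pairs, and $k-4h$ single rows. For $k\le3$, we take one row pair and $k-2$ single rows. For a pair we only describe $A_b$. Write a point of $\bbR^d$ as $(z_1,z_2,\xi,y^1,y^2,y^3)$. Here $y^1,y^2\in\bbR^{\mu-1}$, and $\xi\in\bbR^{r-1}$ if $r\ge1$, while $\xi\in\bbR$ if $r=0$. This leaves at most one coordinate for $y^3$. All flats of the frame have $y^1=y^2=y^3=0$.
\begin{itemize}
\item Row $i$ has $z_2=(R+i)H$, and its normal axes begin with $z_2,y^1$. If $r\ge1$, its tangential axes are $\xi,z_1$. If $r=0$, it has $z_1=0$ and $\xi=H$.
\item Column $j$ has $z_1=(R+j)H$, and its normal axes begin with $z_1,y^2$. If $r\ge1$, its tangential axes are $\xi,z_2$. If $r=0$, it has $z_2=0$ and $\xi=-H$.
\end{itemize}
Anchors of rows have $|z_1|\le RH$, and anchors of columns have $|z_2|\le RH$. So this is a frame.

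\emph{The variables.} In each matrix $X_b$, only the top left $\mu\times\nu$ entries are \emph{used}. All other entries have domain $\{0\}$. A used entry of a row has domain $V(G)$. A used entry of a column has domain $\{Nv:v\in V(G)\}$. In both cases, its value names a vertex $v$. Label the used entries of the rows bijectively by $1,\dots,\ell$, and do the same for the columns.

If $k\le3$, there is only one matrix $X_b$. For every two of its used entries, take a window $\omega$ containing both. Let $Z$ be the set of values of $\langle X_b\rangle_\omega$ on the assignments in which the two entries name adjacent vertices. Let $F_1$ be the sum of the tests $T_b(u_\omega,x_\omega,Z)$. By $(**)$, it has the required property.

\emph{Sites between rows and columns.} Let $k\ge4$. Fix a row pair $i$ and a column pair $j$, with matrices $X$ and $X'$, and a window $\omega$ of used positions. Write $u_\omega=(1,y,0,\dots,0)$ with $y\in\bbZ^{\mu-1}$. If $r\ge1$, write $x_\omega=(1,\xi_0,0)$. For $s\in\{1,-1\}$, let $p_s$ be the point with
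\[
z_1=(R+j)H-\tfrac s2,\quad z_2=(R+i)H+\tfrac12,\quad y^1=\tfrac12y,\quad y^2=-\tfrac s2y,\quad y^3=0,
\]
and with $\xi=H\xi_0$ if $r\ge1$ and $\xi=(z_1^2-z_2^2)/(4H)$ if $r=0$. In both cases, $p_s$ has the same distance $\rho=\Os(1)$ from the flats $A_b$ of row $i$ and column $j$. Any other row flat, including the second flat of the pair, differs from row $i$ only in $z_2$. There the offset of $p_s$ is at least $3/2$ in absolute value, instead of $1/2$. The same holds for columns and $z_1$. So all other flats have squared distance at least $\rho^2+2$. The two projections of $p_s$ differ by at least $1/2$ in $z_2$. Hence $p_s$ is a site.

The offset of $p_s$ from the row begins with $\frac12(1,y)$, and its offset from the column begins with $-\frac s2(1,y)$. On assignments, all unused entries vanish, so the form of $p_s$ equals
\[
\tfrac14(a+sa'),\qquad\text{where } a=\langle X\rangle_\omega\text{ and }a'=\langle X'\rangle_\omega .
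\]

\emph{The constraints.} Consider a used entry of a row matrix $X$ and a used entry of a column matrix $X'$. Call them \emph{compatible} if they have equal labels and name the same vertex, or have different labels and name adjacent vertices. Let $\omega$ be the smallest window containing both positions. Let $Z$ be the set of values of $a+a'=\langle X+X'\rangle_\omega$ on the assignments in which the two entries are compatible. It is found by trying at most $N^{18}$ fillings of the window. An entry of $X+X'$ lies in $\{0,\dots,N^2-1\}$ and determines both summands. So by $(**)$, the two entries are compatible if and only if $a+a'\in Z$.

Add to $F_1$ sixteen copies of the site term of $p_1$ with the set $\frac14Z$, and sixteen copies of the site term of $p_{-1}$ with the set $\frac14Z_*$. For each of the two pairs, also add two copies of $T_b(u_\omega,x_\omega,\{0\})$. On assignments, these terms sum to
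\[
\dist(a+a',Z)^2-(a+a')^2-(a-a')^2+2a^2+2a'^2=\dist(a+a',Z)^2 .
\]
Do this for all $\ell^2$ choices of the two entries. On assignments, $F_1$ is then a nonnegative integer. It is zero exactly when the rows and the columns name the same $\ell$ pairwise adjacent vertices. Lemmas~\ref{lem:real} and~\ref{lem:discrete} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Given a large clique size $\ell$, choose among the first $\ell$ triples one with the largest $D\le\ell$. This $D$ tends to infinity with $\ell$. Apply grouping with $t=\lceil\ell/D\rceil$ and then Theorem~\ref{thm:main}. This takes $(N+\ell)^{\Oh(t)}$ time. As $t=o(\ell)$ and $tD\le2\ell$, an algorithm with exponent $o(D)$ would solve \clique in $g(\ell)N^{o(\ell)}$ time.
\end{proof}

\section{W[1]-hardness of $k$-means in the plane}

In the plane, the centers cannot all share bisector sites as the rows and columns did. We therefore pass values along a grid, as in Marx's grid tiling technique~\cite{Marx}.

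\planarthm*

\begin{proof}
Given $G$ and a clique size $\ell$, let $k=2\ell^2$, $d=2$, and $r=0$. For all $1\le i,j\le\ell$, the frame has a pair consisting of the points $(iH,jH)$ and $(iH+2,jH)$. Its matrix is a vector $X_{ij}=(s_{ij},t_{ij})^T$, and both entries have domain $V(G)$. All identities below are meant on assignments.

The midpoint of $(iH+2,jH)$ and $((i+1)H,jH)$ is a site with form $\frac{H-2}4(s_{ij}+s_{i+1,j})$. The midpoint of $(iH,jH)$ and $(iH,(j+1)H)$ is a site with form $\frac H4(t_{ij}+t_{i,j+1})$. In both cases, all other points of the frame have squared distance at least $\rho^2+4$. For each such site, let $Z$ contain all values of its form. Sixteen copies of the site term then give
\[
-(H-2)^2(s_{ij}+s_{i+1,j})^2\qquad\text{and}\qquad-H^2(t_{ij}+t_{i,j+1})^2,
\]
respectively.

For a pair with entries $s,t$, tests with $Z=\{0\}$ give $s^2$, $(s+t)^2$, and $(s-t)^2$. The site term of the inner site with $u=e_0$ and the set $Z_*$ gives $-s^2$. So both $2s^2$ and $2t^2=(s+t)^2+(s-t)^2-2s^2$ are sums of terms. Since $H=\Os(1)$, we can add enough copies of them to turn the two expressions above into
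\[
(H-2)^2(s_{ij}-s_{i+1,j})^2\qquad\text{and}\qquad H^2(t_{ij}-t_{i,j+1})^2 .
\]
Let $F_1$ be the sum of all these expressions and of one more test per pair. This test uses the window containing both entries. It requires $s_{ij}=t_{ij}$ if $i=j$, and $s_{ij}t_{ij}\in E(G)$ otherwise.

Then $F_1$ is a nonnegative integer. It vanishes if and only if $s_{ij}=v_j$ and $t_{ij}=v_i$ for pairwise adjacent vertices $v_1,\dots,v_\ell$. Lemmas~\ref{lem:real} and~\ref{lem:discrete} give a polynomial-time reduction with $k=2\ell^2$. The coordinates are $\Os(1)$. The instance has $n\ge1/\eps\ge N+k$ points, so they are polynomial in $n$.
\end{proof}

\section{FPT approximation scheme for \projcl}

We now turn to the algorithm.

\epasthm*

It is easy to find a solution that is cheap on all but a small fraction of the points. By reweighting, in the manner of Clarkson~\cite{Clarkson}, we get $\Oh(\log n)$ such solutions, with every point left out only rarely. The main step is to merge some of them into a single solution that is good for every point. This is done by a Ramsey argument.

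We rely on two results about sampling. A \emph{trace} of a set family on a set $W$ is the intersection of a member with $W$.

\begin{proposition}[Matou\v sek~\cite{Mat}]\label{prop:approx}
Let $\mu$ be a probability measure on $n$ points in $\bbR^a$. For a computable $f$, one can find deterministically in $f(a,k,\delta)\,n$ time a probability measure on at most $f(a,k,\delta)$ of the points that differs from $\mu$ by at most $\delta$ on every intersection of $k$ open halfspaces.
\end{proposition}

\begin{proposition}[Vapnik and Chervonenkis~\cite{VC}]\label{prop:vc}
Suppose that a family of subsets of a finite set has at most $\pi$ traces on every set of at most $2w$ elements, and let $\delta^2w\ge2$. Draw $w$ elements independently and uniformly. With probability at least $1-4\pi\exp(-\delta^2w/8)$, the frequency of every member in the sample is within $\delta$ of its density.
\end{proposition}

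Throughout, $0<\eps<1/2$ and $n\ge2$. For a fixed flat $A$, the value $\dist(p,A)^2$ is a linear function of the matrix $\hat p=(1,p)(1,p)^T\in\bbR^{(d+1)^2}$.

\subsection{Merging solutions}

The next lemma rests on the fact that a long sequence of vectors has a subsequence whose coordinates, in a suitable basis, have rapidly changing ratios. This fact is P\'or's universality theorem~\cite{Por}. We include a short proof of the form we need.

\begin{lemma}\label{lem:ramsey}
For all $D,M,\eps$ there is a computable $M'$ with the following property. For any $\tau_1,\dots,\tau_{M'}\in\bbR^D$, there are a set $I$ of $M$ indices and a point $\tau\in\bbR^D$ such that every affine map $\Psi$ from $\bbR^D$ to a Euclidean space satisfies $|\Psi(\tau)|\le(1+\eps)|\Psi(\tau_i)|$ for all but at most $(D+1)^2$ indices $i\in I$.
\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. Let $v_i=(1,\tau_i)$. By Ramsey's theorem, we pass to a long subsequence in which the determinants of all increasing $(D+1)$-tuples have the same sign. If this sign is zero, the points lie in a hyperplane, and induction applies. Otherwise, we may assume that it is positive, by changing the sign of $\det$.

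\emph{Cross-ratios are large.} Let $1\le a\le D$. Write an increasing $(D+3)$-tuple as $(\mathbf a,l,i,j,h,\mathbf b)$, where $\mathbf a$ has $a-1$ entries. Put $[i,j]=\det(v_{\mathbf a},v_i,v_j,v_{\mathbf b})$, and consider the inequality
\begin{equation}\label{eq:cross}
[l,j]\,[i,h]\ge2\,[l,i]\,[j,h].
\end{equation}
By Ramsey's theorem again, we may assume that for each $a$ it holds for all tuples or for none. Suppose that it holds for none. Fix $\mathbf a$, $\mathbf b$, and five indices between them, which we call $1,\dots,5$. Scaling vectors by positive factors does not affect~\eqref{eq:cross}, so for this argument let $[i,5]=1$ for $i\le4$. The Pl\"ucker relation $[l,j][i,h]=[l,i][j,h]+[l,h][i,j]$ with $h=5$ gives $[l,j]=[l,i]+[i,j]$ for $l<i<j\le4$. Let $g_i=[i,i+1]>0$. Since \eqref{eq:cross} fails for $(2,3,4,5)$, we have $g_3<g_2$. But then $(g_1+g_2)(g_2+g_3)>2g_1g_3$, so it holds for $(1,2,3,4)$. This contradiction shows that \eqref{eq:cross} always holds.

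\emph{A basis.} Let $l_1<\dots<l_D$ be the first and $h_1<\dots<h_D$ the last indices of the subsequence. From now on, we keep only the indices between them. For $0\le a\le D$, define the linear form
\[
\varphi_a(v)=\det(v_{l_1},\dots,v_{l_a},v,v_{h_{a+1}},\dots,v_{h_D}).
\]
All values $\varphi_a(v_i)$ are positive. By \eqref{eq:cross} with $l=l_a$ and $h=h_a$, the ratio $\varphi_a(v_i)/\varphi_{a-1}(v_i)$ at least doubles from each index to the next. Let $K=3(D+1)/\eps$. After thinning the subsequence, every ratio $\varphi_b/\varphi_a$ with $a<b$ grows by a factor of more than $K^2$ at each step.

Let $c_0,\dots,c_D$ be vectors, not all zero. Call an index $i$ \emph{ambiguous} for them if two of the nonzero numbers $|c_a|\varphi_a(v_i)$ are within a factor $K$ of each other. Each pair $a<b$ makes at most one index ambiguous. At all other indices,
\begin{equation}\label{eq:dom}
(1-\tfrac\eps3)\max_a|c_a|\varphi_a(v_i)\le\Bigl|\sum_ac_a\varphi_a(v_i)\Bigr|\le(1+\tfrac\eps3)\max_a|c_a|\varphi_a(v_i).
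\end{equation}
In particular, the forms $\varphi_a$ are linearly independent, so they form a basis.

\emph{The point $\tau$.} Write the first coordinate, which equals $1$ on every $v_i$, as $\sum_a\gamma_a\varphi_a$. Discard the indices that are ambiguous for the numbers $\gamma_a$. By the pigeonhole principle, there is a set $I$ of $M$ remaining indices at which the same $a=a^*$ attains the maximum. By \eqref{eq:dom}, we have $1/|\gamma_{a^*}|\le(1+\frac\eps3)\varphi_{a^*}(v_i)$ for $i\in I$. Let $v$ be the vector with $\varphi_{a^*}(v)=1/\gamma_{a^*}$ and $\varphi_a(v)=0$ for $a\ne a^*$. Its first coordinate is $1$, so $v=(1,\tau)$ for some $\tau$.

Every affine map can be written as $\Psi(z)=\sum_ac_a\varphi_a(1,z)$, and we may assume $\Psi\neq0$. If $i\in I$ is not ambiguous for the vectors $c_a$, then
\[
|\Psi(\tau)|=\frac{|c_{a^*}|}{|\gamma_{a^*}|}\le(1+\tfrac\eps3)|c_{a^*}|\varphi_{a^*}(v_i)\le\frac{1+\eps/3}{1-\eps/3}\,|\Psi(\tau_i)|\le(1+\eps)|\Psi(\tau_i)| .\qedhere
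\]
\end{proof}

From here on, $D=k(r+1)(d-r)$ again, and $s=(D+1)^2$.

\begin{lemma}\label{lem:merge}
For all $k,d,r,M,\eps$ there is a computable $M'$ with the following property. For any solutions $(A^t_1,\dots,A^t_k)$, $1\le t\le M'$, there are a set $I$ of $M$ indices and a solution $(A^*_1,\dots,A^*_k)$ such that, for every $p\in\bbR^d$ and every $j$,
\[
\dist(p,A^*_j)\le(1+\eps)^2\dist(p,A^t_j)\quad\text{for all but at most $s$ indices }t\in I .
\]
\end{lemma}

\begin{proof}
Represent the direction of a flat by its orthogonal projection matrix, whose entries lie in $[-1,1]$. By the pigeonhole principle, we pass to a long subsequence in which, for each $j$, these matrices are within $\eps/2$ of the projection onto one $r$-dimensional subspace $E_j$. Then every $A^t_j$ is the graph of an affine map $E_j\to E_j^\perp$ of slope at most $\eps$. The $k$ maps of the $t$-th solution form a point $\tau_t\in\bbR^D$. Apply Lemma~\ref{lem:ramsey}, and let $A^*_1,\dots,A^*_k$ be the graphs given by $\tau$.

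For fixed $p$ and $j$, the offset of $p$ from the $j$-th graph, measured along $E_j^\perp$, is an affine function $\Psi$ on $\bbR^D$. We have $\dist(p,A^*_j)\le|\Psi(\tau)|$, and the bound on the slope gives $|\Psi(\tau_t)|\le(1+\eps)\dist(p,A^t_j)$.
\end{proof}

\subsection{Solutions with few outliers}

The following lemma is a weighted variant of the robust medians of Feldman and Langberg~\cite{FL}.

\begin{lemma}\label{lem:weak}
Given $\eta>0$ and a positive probability measure $\mu$ on $S$, one can compute in $f(k,d,\eps,\eta)\,n\log n$ time a solution $\sigma$ and a set $O\subseteq S$ with $\mu(O)\le\eta$ and $\cost(S\setminus O,\sigma)\le\opt/(1-\eps)$.
\end{lemma}

\begin{proof}
Let $\delta=\eps\eta/2$ and $g_\sigma(p)=\dist(p,\sigma)^2/\mu(p)$. Under the map $p\mapsto\hat p/\mu(p)$, each set $\{p:g_\sigma(p)>z\}$ is cut out by $k$ open halfspaces. Proposition~\ref{prop:approx} gives a measure $\mu'$ of bounded support that is within $\delta$ of $\mu$ on all these sets. For a measure $\lambda$ on $S$, define the trimmed mean
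\[
\tm^\lambda_\delta(\sigma)=\min_{\substack{0\le o\le\lambda\\ \sum_po(p)\le\delta}}\ \sum_p(\lambda(p)-o(p))\,g_\sigma(p)=\int_0^\infty\max\{0,\lambda(g_\sigma>z)-\delta\}\,dz .
\]
Compute a solution $\sigma$ that minimizes $\tm^{\mu'}_\delta$. To do so, try all vertices $o$ of the polytope in the definition and all partitions of the support of $\mu'$ into $k$ clusters, and use weighted PCA. For an optimal solution $\sigma^*$, the integral formula gives
\[
\tm^\mu_{2\delta}(\sigma)\le\tm^{\mu'}_\delta(\sigma)\le\tm^{\mu'}_\delta(\sigma^*)\le\tm^\mu_0(\sigma^*)=\opt .
\]
Find a vector $o$ attaining $\tm^\mu_{2\delta}(\sigma)$ by sorting, and let $O=\{p:o(p)>\eps\mu(p)\}$. Then $\mu(O)\le2\delta/\eps=\eta$ and $(1-\eps)\cost(S\setminus O,\sigma)\le\opt$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:epas}]
We first allow $f$ to depend on $d$. Let
\[
v=4(d+1)^2+2,\qquad b=3v+3,\qquad M=\lceil(ks+b)/\eps\rceil,
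\]
and take $M'$ from Lemma~\ref{lem:merge}. Choose an integer $w>\max\{k,2^{M'+b}\}$ with $4(2w)^v\exp(-w^{1/3}/8)<1$. Let $\eta=\eps/(3w)$ and $T=\lceil\eta^{-1}\log_2n\rceil$. The algorithm has three steps.
\begin{itemize}
\item Give every point weight $1$. For $t=1,\dots,T$, apply Lemma~\ref{lem:weak} to the normalized weights to obtain $\sigma_t=(A^t_1,\dots,A^t_k)$ and $O_t$, and double the weights in $O_t$.
\item For every sequence $I\in\{1,\dots,T\}^M$, let $\rho_j(p)$ be the $(s+1)$-st smallest of the $M$ numbers $\dist(p,A^t_j)$, $t\in I$. Put each point $p$ into a cluster $j$ that minimizes $\rho_j(p)$, and run PCA on each cluster.
\item Return the best solution found.
\end{itemize}
This takes $f'(k,d,\eps)\,n(\log n)^{M+2}\le f(k,d,\eps)\,n^{1+o(1)}$ time. It remains to show that some sequence $I$ gives a good solution.

\emph{Every point is rarely left out.} The final total weight is at most $n(1+\eta)^T$. So every point lies in at most $\log_2n+T\log_2(1+\eta)\le3\eta T$ of the sets $O_t$. Let $c_t(p)=\dist(p,\sigma_t)^2$. Let $\Top(p)$ consist of the $\lfloor3\eta T\rfloor$ indices $t$ with the largest $c_t(p)$, with ties broken by index. Put
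\[
C_t=\sum_{p:\ t\notin\Top(p)}c_t(p).
\]
For each $p$, omitting the indices in $\Top(p)$ saves at least as much as omitting those with $p\in O_t$. Hence $\sum_tC_t\le T\opt/(1-\eps)$. Call $t$ \emph{good} if $C_t\le\opt/(1-\eps)^2$. By Markov's inequality, at least $\eps T$ indices are good. So every set $\Top(p)$ contains at most a fraction $3\eta/\eps=1/w$ of the good indices.

\emph{Choosing $M'$ solutions.} Let $W$ be a set of at most $z$ indices, where $z\ge w$. The trace of $\Top(p)$ on $W$ is an initial segment of $W$ in the order given by the values $c_t(p)$. This order is determined by the signs of at most $\binom{kz}2$ linear functions of $\hat p$. Any $a$ linear functions on $\bbR^{(d+1)^2}$ have at most $(2a+1)^{(d+1)^2}$ sign vectors. So the sets $\Top(p)$ have at most $(z+1)(kz)^{2(d+1)^2}\le z^v$ traces on $W$.

By Proposition~\ref{prop:vc} with $\delta=w^{-1/3}$, there is a sequence of $w$ good indices in which every set $\Top(p)$ has frequency at most $2w^{-1/3}$. Draw $M'$ of its members independently and uniformly. The probability that some set $\Top(p)$ contains $b$ of the draws is at most
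\[
w^v\cdot2^{M'}\cdot(2w^{-1/3})^b=2^{M'+b}/w<1 .
\]
Fix draws for which this does not happen. Lemma~\ref{lem:merge} gives a subsequence $I$ of length $M$ and flats $A^*_1,\dots,A^*_k$.

\emph{The cost for this $I$.} Suppose that the algorithm puts $p$ into cluster $j$, and let $\rho(p)=\rho_j(p)$. Among the $s+1$ indices with the smallest $\dist(p,A^t_j)$, at least one satisfies the inequality of Lemma~\ref{lem:merge}. So $\dist(p,A^*_j)\le(1+\eps)^2\rho(p)$.

For every $j'$, at most $s$ members $t$ of $I$ have $\dist(p,A^t_{j'})<\rho(p)$. Thus $c_t(p)\ge\rho(p)^2$ for all but $ks$ members of $I$. Fewer than $b$ members lie in $\Top(p)$, and $M-ks-b\ge(1-\eps)M$. Summing over all points gives
\[
(1-\eps)M\sum_p\rho(p)^2\le\sum_{t\in I}C_t\le\frac{M\opt}{(1-\eps)^2}.
\]
On each cluster, PCA is at least as good as $A^*_j$. The approximation ratio is therefore at most $\alpha=(1+\eps)^4/(1-\eps)^3$.

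\emph{Reducing the dimension.} This step is known~\cite{FSS,CEMMP}, and we recall the argument of Cohen et al.~\cite{CEMMP}. Let $X$ be the $n\times d$ matrix of the points. Let $\lambda_1\ge\lambda_2\ge\dots$ be its squared singular values, padded with zeros. Put $K=k(r+1)$ and $d'=K+\lceil K/\eps\rceil$, and assume $d>d'$. Write $X=X'+X''$, where $X'$ is the projection onto the top $d'$ right singular vectors.

The rows of a matrix lie in an $r$-flat exactly if its columns and the all-ones vector span a space of dimension at most $r+1$. Hence the cost of a partition is the minimum of $|(\mathrm{Id}-\Pi)X|^2$ over a family of orthogonal projections $\Pi$ of $\bbR^n$. These have rank at most $K$, and the family depends only on the partition. In particular, $\opt\ge\sum_{i>K}\lambda_i$. For each such $\Pi$,
\[
|(\mathrm{Id}-\Pi)X'|^2+|X''|^2=|(\mathrm{Id}-\Pi)X|^2+|\Pi X''|^2,\qquad|\Pi X''|^2\le K\lambda_{d'+1}\le\eps\opt .
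\]
So an $\alpha$-approximate partition for $X'$, which is a point set in $\bbR^{d'}$, is $\alpha(1+\eps)$-approximate for $X$. The decomposition and the final PCA in $\bbR^d$ take $\Oh(nd\min\{n,d\})$ time. Dividing $\eps$ by a constant finishes the proof.
\end{proof}

\section{Conclusion}

Unless \clique can be solved with a sublinear exponent, the exponent of \projcl is $\Theta(k(r+1)(d-r))$ for all $k\ge2$, except for $k$-means in dimension at most two. The planar case is W[1]-hard as well. In all cases, a $(1+\eps)$-approximation is fixed-parameter tractable in $k$, $r$, and $\eps$.

Two quantitative questions remain. The first concerns $k$-means in the plane. We determined its exponent only for polynomially bounded integer coordinates. For arbitrary rational coordinates, it lies between our $\Omega(\sqrt k)$ and the $\Oh(k/(\log k)^{2/3})$ of~\cite{BFX}. The second concerns the function $f$ in Theorem~\ref{thm:epas}. It comes from hypergraph Ramsey numbers and is a tower whose height depends on the parameters. Can it be replaced by $2^{(k(r+1)/\eps)^{\Oh(1)}}$, as is possible for $r=0$~\cite{KSS}?

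\begin{thebibliography}{99}\small
\bibitem{BFX} Bai, Fomin, and Xu. Exact Euclidean $k$-means: Faster in the plane, hard beyond it. Manuscript, 2026. Cited after~\cite{Tan}.
\bibitem{BFG} M. Bentert, F. V. Fomin, P. A. Golovach, S. Saha, S. Seetharaman, K. Simonov, and A. Upasana. Line cover and related problems. arXiv:2512.17268. Conference version in STACS 2026.
\bibitem{Blank} L. Blank, K. Bringmann, P. Chalermsook, Karthik C. S., B. Kolbe, H. Le, and G. van Wordragen. Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265.
\bibitem{Cabello} S. Cabello, P. Giannopoulos, C. Knauer, D. Marx, and G. Rote. Geometric clustering: Fixed-parameter tractability and lower bounds with respect to the dimension. \emph{ACM Trans. Algorithms}, 2011.
\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 1995.
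\bibitem{CEMMP} M. B. Cohen, S. Elder, C. Musco, C. Musco, and M. Persu. Dimensionality reduction for $k$-means clustering and low rank approximation. STOC 2015.
\bibitem{Bane} V. Cohen-Addad, A. de Mesmay, E. Rotenberg, and A. Roytman. The bane of low-dimensionality clustering. SODA 2018.
\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala, and G. Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory Comput.}, 2006.
\bibitem{DX} H. Ding and J. Xu. Linear time algorithm for projective clustering. arXiv:1204.6717.
\bibitem{FFS} D. Feldman, A. Fiat, and M. Sharir. Coresets for weighted facilities and their applications. FOCS 2006.
\bibitem{FL} D. Feldman and M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
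\bibitem{FSS} D. Feldman, M. Schmidt, and C. Sohler. Turning big data into tiny data: Constant-size coresets for $k$-means, PCA, and projective clustering. \emph{SIAM J. Comput.}, 2020.
\bibitem{HP} S. Har-Peled. No coreset, no cry. FSTTCS 2004.
\bibitem{IKI} M. Inaba, N. Katoh, and H. Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. SoCG 1994.
\bibitem{KSS} A. Kumar, Y. Sabharwal, and S. Sen. Linear-time approximation schemes for clustering problems in any dimensions. \emph{J. ACM}, 2010.
\bibitem{Marx} D. Marx. On the optimality of planar and geometric approximation schemes. FOCS 2007.
\bibitem{Mat} J. Matou\v sek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.}, 1995.
\bibitem{MT} N. Megiddo and A. Tamir. On the complexity of locating linear facilities in the plane. \emph{Oper. Res. Lett.}, 1982.
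\bibitem{Molter} H. Molter. Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$. arXiv:2611.26080.
\bibitem{Por} A. P\'or. Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197.
\bibitem{Szeider} S. Szeider. After ETH: the $k\times k$ Clique Hypothesis. Manuscript, 2026. Cited after~\cite{Molter}.
\bibitem{Tan} J. Tan. Subexponential algorithms for continuous Euclidean $k$-means in subpolylogarithmic dimension. arXiv:2611.25305.
\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 1971.
\bibitem{VX} K. Varadarajan and X. Xiao. A near-linear algorithm for projective clustering integer points. SODA 2012.
\end{thebibliography}
\end{document}
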